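\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Liouville entropy and Ricci flow]{Monotonicity of the Liouville entropy after a universal time for Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci flow, Liouville entropy, geodesic flow, gradient estimate}

\begin{document}

\begin{abstract}
Manning asked whether the Liouville entropy of a closed, negatively curved surface increases under the normalised Ricci flow. It is shown that it does so from time $\frac12\log 2$ onwards, for every genus and every initial metric. Monotonicity from time zero is obtained for a flow-invariant class containing metrics with arbitrarily bad pinching. Both results come from comparing the gradient of the curvature with explicit models. For a general initial metric, the question remains open before time $\frac12\log 2$.
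\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented surface of genus at least two. Throughout, metrics are smooth and have area $-2\pi\chi(M)$, so that the Gauss curvature $K$ has average $-1$. The normalised Ricci flow is then
\begin{equation}\label{eq:NRF}
\partial_t g=-2(K+1)g .
\end{equation}
Its solutions exist for all positive time and converge to a hyperbolic metric \cite{Ha88}. If $K\le0$ initially, then $K<0$ at all positive times by the strong maximum principle.

Among negatively curved metrics of this area, the hyperbolic ones minimise the topological entropy of the geodesic flow and maximise its entropy $h$ with respect to the Liouville measure \cite{Ka}. The extremal value is $1$ in both cases. Manning proved that the topological entropy decreases under \eqref{eq:NRF}, and asked whether $h$ increases \cite[Question 3]{Ma}. Our main theorem gives a positive answer outside a fixed initial interval of time.

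\begin{theorem}[Main Theorem]\label{thm:main}
Let $g(t)$, $t>0$, be any solution of \eqref{eq:NRF} with $K<0$. Then
\[
\frac{dh}{dt}\ge\frac14(1-h)\ge0\qquad\text{for all } t\ge T_0=\tfrac12\log2 .
\]
Unless $g(t)$ is a fixed hyperbolic metric, $h$ is strictly increasing on $[T_0,\infty)$.
\end{theorem}

Nothing is assumed about $g(t)$ as $t\to0$. For the unnormalised flow, $T_0$ corresponds to the moment at which the area has doubled. Under a scale invariant hypothesis, there is no waiting time.

\begin{theorem}\label{thm:alltime}
Let $g(t)$, $t\ge0$, solve \eqref{eq:NRF}. If $K<0$ and $|\nabla K|^2\le\frac43|K|^3$ at $t=0$, then $\frac{dh}{dt}\ge2(1-h)$ for all $t\ge0$.
\end{theorem}

The closest earlier work is that of Butt, Erchenko, Humbert and Mitsutani \cite{BEHM}. They found the first variation formula used below and proved that $h$ increases when the metric is $1/6$-pinched, meaning $\min|K|\ge\frac16\max|K|$. (We refer to the current version of \cite{BEHM}. An earlier version stated the conclusion without the pinching hypothesis.) They deduced that $h$ increases after a time depending on the initial metric. No theorem with a fixed pinching constant can give a uniform time in this way, because the time needed to reach any given pinching is unbounded, even in fixed genus (Remark \ref{rem:examples}). For other entropies under the Ricci flow, see \cite{BEH1,BEH2}.

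We do not answer Manning's question in full. For an arbitrary negatively curved initial metric, the sign of $dh/dt$ on $[0,T_0)$ is left undecided.

In section \ref{sec:entropy} we show that $dh/dt$ can receive a negative contribution only where the horocycles have small curvature, and we estimate that contribution. To make use of the estimate we need to know that $|\nabla K|$ is small wherever $|K|$ is small. Section \ref{sec:comparison} contains a comparison theorem for $|\nabla K|$ as a function of $K$, and section \ref{sec:models} supplies the models. Bounding a gradient by a function of the solution is a classical device \cite{Mo,Ha93}. The technique of controlling a surface Ricci flow by explicit solutions of a one-dimensional parabolic inequality appears, for the isoperimetric profile, in work of Andrews and Bryan \cite{AB} and Bryan \cite{Br}. The two theorems are proved in section \ref{sec:monotonicity}.

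\section{The Liouville entropy}\label{sec:entropy}

\subsection{Definition and basic properties}

Fix a metric with $\kappa:=-K>0$. Let $\Phi_r$ be the geodesic flow on the unit tangent bundle $SM$, and let $m$ be the Liouville probability measure. Unmarked integrals are over $SM$ with respect to $m$, and functions on $M$ are also regarded as functions on $SM$. The geodesic, horizontal and vertical vector fields $X,H,V$ satisfy
\[
[X,V]=-H,\qquad [X,H]=-\kappa V .
\]
For a function $f$ on $M$ we have $|Xf|,|Hf|\le|\nabla f|$.

Let $u>0$ be the geodesic curvature of the unstable horocycles. It is a $C^1$ function on $SM$ \cite{HK} and solves the Riccati equation
\begin{equation}\label{eq:riccati}
Xu=\kappa-u^2 .
\end{equation}
The \emph{Liouville entropy} $h$ is the entropy of $\Phi_1$ with respect to $m$. By Pesin's formula \cite{Pe}, $h=\int u$.

If $F$ is continuous on $SM$ and uniformly Lipschitz along orbits, then $XF$ exists almost everywhere. Invariance of $m$ and dominated convergence give $\int XF=0$. Taking $F=u$ and $F=u^2$, we find
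\begin{equation}\label{eq:moments}
\int u^2=\int\kappa=1,\qquad \int\kappa u=\int u^3 .
\end{equation}
Put $\sigma(u)=(1-u)^2(1+u)$. It follows from \eqref{eq:moments} that
\begin{equation}\label{eq:sigma}
\int(\kappa-1)u=\int\sigma(u)\ge\int(1-u)^2=2(1-h).
\end{equation}
In particular $h\le1$, and equality forces $u\equiv1$ and $\kappa\equiv1$.

We shall work with the continuous functions
\[
v=-Vu,\qquad a=Hu+uVu .
\]
Geometrically, $a$ is the arc length derivative of the curvature of a horocycle.

\begin{lemma}\label{lem:transport}
The functions $v$ and $a$ are $C^1$ along orbits, and
\begin{equation}\label{eq:transport}
Xv=a-uv,\qquad Xa=H\kappa-3ua .
\end{equation}
\end{lemma}

\begin{proof}
We have $u\circ\Phi_r-u=\int_0^r(\kappa-u^2)\circ\Phi_s\,ds$, and the integrand is $C^1$. Taking differentials shows that the Lie derivative of $du$ along $X$ exists and equals $d(\kappa-u^2)$. Hence $X(Yu)=Y(\kappa-u^2)+[X,Y]u$ for every smooth vector field $Y$. In particular,
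\[
X(Vu)=-2uVu-Hu,\qquad X(Hu)=H\kappa-2uHu-\kappa Vu .
\]
Together with \eqref{eq:riccati}, these give \eqref{eq:transport}.
\end{proof}

\subsection{The first variation and its consequences}

The Liouville entropy is differentiable along smooth families of negatively curved metrics \cite{KW}. To state the formula for its derivative, write $\iota(\xi)=-\xi$ and let $w^s=-u\circ\iota$ be the stable solution of the Riccati equation.

\begin{theorem}[{\cite[formula (1.2)]{BEHM}}]\label{thm:BEHM}
Let $g$ be negatively curved, and let $g_\epsilon=e^{2\rho_\epsilon}g$ be a smooth family of constant area with $\rho_0=0$. Put $f=\partial_\epsilon\rho_\epsilon|_{\epsilon=0}$. Then
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}h(g_\epsilon)=-\int fw^s-2\int(Vw^s)I_f,
\]
where
\[
I_f(\xi)=\int_0^\infty\exp\Big(\int_0^r w^s(\Phi_\tau\xi)\,d\tau\Big)\,Hf(\Phi_r\xi)\,dr .
\]
\end{theorem}

The next lemma puts this formula in a convenient form for the Ricci flow. Since $u^2\ge\min\kappa$, it implies the $1/6$-pinching theorem of \cite{BEHM}, and we do not claim it as new.

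\begin{lemma}\label{lem:identity}
Along a negatively curved solution of \eqref{eq:NRF},
\begin{equation}\label{eq:six}
\frac{dh}{dt}\ge\int\sigma(u)+\int\Big(6u-\frac\kappa u\Big)v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Here $f=\kappa-1$. The flip $\iota$ preserves $m$ and $V$, and reverses $X$ and $H$. Thus $(Vw^s)\circ\iota=v$ and $I_f\circ\iota=-J$, where
\[
J(\xi)=\int_0^\infty\exp\Big(-\int_0^r u(\Phi_{-\tau}\xi)\,d\tau\Big)\,H\kappa(\Phi_{-r}\xi)\,dr .
\]
The function $J$ is continuous and satisfies $XJ=H\kappa-uJ$. By Theorem \ref{thm:BEHM} and \eqref{eq:sigma},
\[
\frac{dh}{dt}=\int\sigma(u)+2\int vJ .
\]

Let $B=(J-a)/u$. Equations \eqref{eq:riccati} and \eqref{eq:transport} give $XB=2a-\kappa B/u$, and so
\begin{align*}
X(v^2)&=2av-2uv^2,\\
X(vB)&=aB-uvB+2av-\frac\kappa u\,vB,\\
X(B^2)&=4aB-\frac{2\kappa}u\,B^2 .
\end{align*}
Since $2vJ=2av+2uvB$, these combine to give
\[
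2vJ=\Big(6u-\frac\kappa u\Big)v^2+\frac\kappa u(B-v)^2+X\Big(3v^2-2vB+\frac12B^2\Big).
\]
The second term on the right is nonnegative and the third has integral zero.
\end{proof}

The coefficient $6u-\kappa/u$ is very negative when a geodesic meets curvature after crossing a large, almost flat region. The following estimate removes this coefficient, and uses only an upper bound for $\kappa$.

\begin{prop}\label{prop:log}
Suppose that $0<\kappa\le6u_1^2$ at some time, where $u_1>0$ is a constant. Put $L=\max\{\log(u_1/u),0\}$. Then at that time
\begin{equation}\label{eq:log}
\frac{dh}{dt}\ge\int\Big(\sigma(u)-\frac{L^2}{5+2L}\,\frac{a^2}{u}\Big).
\end{equation}
\end{prop}

\begin{proof}
The function $Lv^2$ is uniformly Lipschitz along orbits. We may therefore replace the last integrand in \eqref{eq:six} by
\[
E=\Big(6u-\frac\kappa u\Big)v^2-X(Lv^2).
\]
On $\{u\ge u_1\}$ the nonnegative function $Lv^2$ vanishes, so $X(Lv^2)=0$ wherever it exists. As $\kappa\le6u^2$ on this set, $E\ge0$ almost everywhere on it.

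On $\{u<u_1\}$ we have $XL=u-\kappa/u$. Hence
\[
E=(5+2L)uv^2-2Lav\ge-\frac{L^2a^2}{(5+2L)u},
\]
by completing the square in $v$.
\end{proof}

\section{A comparison theorem}\label{sec:comparison}

Under \eqref{eq:NRF} we have $\partial_tg=2(\kappa-1)g$, and the curvature evolves by
\begin{equation}\label{eq:kappa}
\partial_t\kappa=\Delta\kappa+2\kappa(1-\kappa).
\end{equation}
We compare the largest value of $|\nabla\kappa|$ on the level set $\{\kappa=x\}$ with a function $\phi(x,t)$. Primes denote derivatives in $x$.

\begin{theorem}\label{thm:comparison}
Let $g(t)$, $t\in[t_0,t_1]$, solve \eqref{eq:NRF}. Let $\phi$ be smooth and positive near the compact set $\{(\kappa(p,t),t):p\in M,\ t\in[t_0,t_1]\}$, and suppose that on this set
\begin{equation}\label{eq:model}
\partial_t\phi\ge\phi^2\phi''-2x(1-x)\phi'+(3-4x)\phi .
\end{equation}
If $|\nabla\kappa|\le\phi(\kappa,t)$ at $t=t_0$, then the same holds for all $t\in[t_0,t_1]$.
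\end{theorem}

\begin{proof}
From the evolution equations and Bochner's formula,
\begin{align*}
\partial_t|\nabla\kappa|^2&=2\langle\nabla\kappa,\nabla\Delta\kappa\rangle+(6-10\kappa)|\nabla\kappa|^2,\\
\Delta|\nabla\kappa|^2&=2\langle\nabla\kappa,\nabla\Delta\kappa\rangle+2|\nabla^2\kappa|^2-2\kappa|\nabla\kappa|^2 .
\end{align*}
Wherever $\nabla\kappa\ne0$ we have $|\nabla|\nabla\kappa||\le|\nabla^2\kappa|$, and therefore
\[
(\partial_t-\Delta)|\nabla\kappa|\le(3-4\kappa)|\nabla\kappa| .
\]
By the chain rule, \eqref{eq:kappa} and \eqref{eq:model},
\begin{align*}
(\partial_t-\Delta)\big[\phi(\kappa,t)\big]
&=\partial_t\phi+2\kappa(1-\kappa)\phi'-\phi''|\nabla\kappa|^2\\
&\ge(3-4\kappa)\phi-\phi''\big(|\nabla\kappa|^2-\phi^2\big).
\end{align*}
The continuous function $Z=|\nabla\kappa|-\phi(\kappa,t)$ is smooth where it is positive. At such points
\[
(\partial_t-\Delta)Z\le\big[3-4\kappa+\phi''(|\nabla\kappa|+\phi)\big]Z\le CZ
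\]
for some constant $C$, by compactness. Thus $e^{-(C+1)t}Z$ cannot attain a positive maximum at a time $t>t_0$, and so $Z\le0$.
\end{proof}

For computations it is useful to write \eqref{eq:model} in terms of $W=\phi^2$. It becomes
\begin{equation}\label{eq:modelW}
\partial_tW\ge WW''-\tfrac12(W')^2-2x(1-x)W'+(6-8x)W .
\end{equation}

\section{Model solutions}\label{sec:models}

We use two models. The first is stationary. The second depends on time and can be placed above any negatively curved metric.

\subsection{A stationary model}

For $W=cx^3$, the right hand side of \eqref{eq:modelW} equals $(\frac32c^2-2c)x^4$, which vanishes for $c=\frac43$. Since $\kappa>0$ is preserved by \eqref{eq:kappa}, Theorem \ref{thm:comparison} gives the following.

\begin{prop}\label{prop:stationary}
The conditions $\kappa>0$ and $|\nabla\kappa|^2\le\frac43\kappa^3$ are preserved by \eqref{eq:NRF}. \qed
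\end{prop}

\subsection{The general case}

The next bound has the same form as Hamilton's gradient estimate for bounded positive solutions of the heat equation \cite{Ha93}.

\begin{prop}\label{prop:general}
Let $g(t)$, $t>0$, solve \eqref{eq:NRF} with $\kappa>0$, and put $\Lambda_*(t)=(1-e^{-2t})^{-1}$. Then
\[
\kappa\le\Lambda_*,\qquad|\nabla\kappa|^2\le\frac94\,\Lambda_*\,\kappa^2\log\frac{\Lambda_*}{\kappa}.
\]
\end{prop}

\begin{proof}
Let $\Lambda(t)>1$ solve $d\Lambda/dt=2\Lambda(1-\Lambda)$. For $0<x<\Lambda$ put
\[
w=\log(\Lambda/x),\qquad W=\alpha\Lambda x^2w,\qquad\alpha=\tfrac94 .
\]
Then $W'=\alpha\Lambda x(2w-1)$ and $W''=\alpha\Lambda(2w-3)$, and
\begin{gather*}
WW''-\tfrac12(W')^2=-\alpha^2\Lambda^2x^2\big(w+\tfrac12\big),\\
\partial_tW=2\alpha\Lambda(1-\Lambda)x^2(w+1).
\end{gather*}
The left side of \eqref{eq:modelW} minus the right side is therefore
\[
\alpha\Lambda^2x^2\Big[\frac w4-\frac78+(4w+2)e^{-w}\Big].
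\]
The bracket is clearly positive for $w\ge\frac72$. The function $(4w+2)e^{-w}$ increases up to $w=\frac12$ and decreases afterwards. It is at least $10e^{-2}>\frac78$ on $[0,2]$, and at least $16e^{-7/2}>\frac38$ on $[2,\frac72]$. So the bracket is positive for all $w\ge0$, and \eqref{eq:modelW} holds.

Fix $t_0>0$. As $M$ is compact and $\kappa>0$, we can choose $\Lambda(t_0)$ so large that $\kappa<\Lambda$ and $|\nabla\kappa|^2\le W(\kappa,t_0)$ at time $t_0$. The strict inequality $\kappa<\Lambda$ persists, by the maximum principle for \eqref{eq:kappa}. Theorem \ref{thm:comparison} then gives $|\nabla\kappa|^2\le W(\kappa,t)$ for $t\ge t_0$.

Solving the equation for $\Lambda$ shows that $\Lambda(t)\le\Lambda_*(t-t_0)$ for $t>t_0$, whatever the value of $\Lambda(t_0)$. Since $W$ is increasing in $\Lambda$, the result follows on letting $t_0\to0$.
\end{proof}

\section{Monotonicity}\label{sec:monotonicity}

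We begin with the simpler of the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:alltime}]
Fix $t\ge0$ and consider a minimum point of $y=u/\sqrt\kappa$ on $SM$. There $Xu/u=X\kappa/(2\kappa)$. By \eqref{eq:riccati} and Proposition \ref{prop:stationary},
\[
\frac{1-y^2}{y}=\frac{X\kappa}{2\kappa^{3/2}}\le\frac1{\sqrt3},
\]
which forces $y^2>\frac12$. Hence $\kappa<2u^2$ on all of $SM$. The result follows from \eqref{eq:six} and \eqref{eq:sigma}.
\end{proof}

For the main theorem we use Proposition \ref{prop:log} in place of a bound for $\kappa/u^2$.

\begin{prop}\label{prop:criterion}
Suppose that at some time a solution of \eqref{eq:NRF} satisfies
\begin{equation}\label{eq:hyp}
0<\kappa\le2,\qquad|\nabla\kappa|^2\le8\kappa^{7/4}.
\end{equation}
Then at that time $\frac{dh}{dt}\ge\frac18\int\sigma(u)\ge\frac14(1-h)$.
\end{prop}

\begin{proof}
We first bound $a$ in terms of $u$. Let $A=\beta u^{3/4}$ with $\beta=\frac45\sqrt8$. By \eqref{eq:riccati} and the weighted arithmetic--geometric mean inequality,
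\begin{align*}
XA+3uA&=\beta\Big(\frac78\cdot\frac67\,u^{-1/4}\kappa+\frac18\cdot18\,u^{7/4}\Big)\\
&\ge\beta\Big(\frac67\Big)^{7/8}18^{1/8}\,\kappa^{7/8}.
\end{align*}
Since $18(6/7)^7>6>(5/4)^8$, the last expression is at least $\sqrt8\,\kappa^{7/8}$. By \eqref{eq:hyp}, this is at least $|H\kappa|$. Lemma \ref{lem:transport} now shows that both functions $Z=\pm a-A$ satisfy $XZ+3uZ\le0$. At a maximum point of $Z$ on $SM$ we have $XZ=0$, and hence $Z\le0$. Thus
\begin{equation}\label{eq:abound}
a^2\le\frac{128}{25}\,u^{3/2}.
\end{equation}

Now apply Proposition \ref{prop:log} with $u_1=3^{-1/2}$. In view of \eqref{eq:sigma}, it suffices to prove the pointwise inequality
\begin{equation}\label{eq:pointwise}
\frac{L^2}{5+2L}\,\frac{a^2}u\le\frac78\,\sigma(u).
\end{equation}
This is trivial where $L=0$. Elsewhere $u=3^{-1/2}e^{-L}$. By \eqref{eq:abound} and $\frac{128}{25}3^{-1/4}<3.9$, the left side of \eqref{eq:pointwise} is at most
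\[
q(L)=3.9\,\frac{L^2e^{-L/2}}{5+2L}.
\]
The function $q$ is increasing on $[0,2]$, because both $L/(5+2L)$ and $Le^{-L/2}$ are. Moreover $5+2L\ge2\sqrt{10L}$, so for all $L>0$,
\[
q(L)\le\frac{3.9}{2\sqrt{10}}\,L^{3/2}e^{-L/2}\le\frac{3.9}{2\sqrt{10}}\Big(\frac3e\Big)^{3/2}<0.72 .
\]
Since $\sigma$ is decreasing on $[0,1]$, evaluation at the endpoints gives the following bounds.
\[
\begin{array}{c|c|c|c}
\text{range of }L&u\le&q(L)\le&\sigma(u)\ge\\ \hline
0<L\le2/3&0.58&0.20&0.27\\
2/3\le L\le3/2&0.30&0.52&0.63\\
L\ge3/2&0.13&0.72&0.85
\end{array}
\]
In each row $q\le\frac78\sigma$, which proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\ge T_0$ we have $\Lambda_*(t)\le2$. Proposition \ref{prop:general} and the inequality $\log z\le\frac4e z^{1/4}$ give $\kappa\le2$ and
\[
|\nabla\kappa|^2\le\frac92\,\kappa^2\log\frac2\kappa\le\frac{18\cdot2^{1/4}}e\,\kappa^{7/4}<8\kappa^{7/4}.
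\]
So \eqref{eq:hyp} holds, and Proposition \ref{prop:criterion} gives the differential inequality.

By \eqref{eq:sigma}, $h(t)<1$ unless $g(t)$ is hyperbolic. If $g(t)$ is hyperbolic at one time, then it is stationary. Indeed, two Ricci flows on a closed manifold which agree at one time agree at all times, by forward and backward uniqueness \cite{Ko}.
\end{proof}

\begin{remark}\label{rem:examples}
Both theorems apply to metrics with arbitrarily bad pinching, in every genus. Given $R\ge2$, choose a smooth even function $r(s)\ge1$ with $|r'|\le\frac12$, equal to $R$ for $|s|\le R$ and to $1$ for $|s|\ge s_0$, for some $s_0$. Take its higher derivatives bounded independently of $R$. Let
\[
y''=r^{-2}y,\qquad y(0)=\delta,\qquad y'(0)=0 .
\]
The metric $ds^2+y^2d\theta^2$, with $\theta\in\mathbb R/\mathbb Z$, has $\kappa=r^{-2}$ and $|\nabla\kappa|^2\le\kappa^3$. Since $0<y'/y<1$ for $s>0$, we have $y=\ell\cosh(s-s_1)$ for $s\ge s_0$. Here $s_1<s_0$ is independent of $\delta$, and $\ell$ is proportional to $\delta$. For small $\delta$, the cylinder $\{|s|\le s_0\}$ can therefore replace the middle of the collar about a geodesic of length $\ell$ in a hyperbolic surface. After rescaling by a factor close to $1$, we obtain a metric as in Theorem \ref{thm:alltime} with $\min\kappa/\max\kappa=R^{-2}$.

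Now let $R\to\infty$, and lift the resulting flows to the universal cover with base point over $\{s=0\}$. By Hamilton's compactness theorem \cite{Ha95}, a subsequence converges to a complete solution of bounded curvature starting from the flat plane. This solution stays flat, by the maximum principle. Thus $\min\kappa\to0$ at every fixed time, while the average of $\kappa$ remains $1$.
\end{remark}

\begin{remark}
By Lemma \ref{lem:identity}, Manning's question would have a positive answer at all times if
\[
\int\frac\kappa u\,(Vu)^2\le6\int u\,(Vu)^2
\]
held on every closed, negatively curved surface. We do not know whether it does.
\end{remark}

\begin{thebibliography}{BEHM}
\footnotesize

\bibitem[AB]{AB} B. Andrews and P. Bryan, \emph{Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations 39 (2010), 419--428.

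\bibitem[Br]{Br} P. Bryan, \emph{Curvature bounds via an isoperimetric comparison for Ricci flow on surfaces}, arXiv:1403.4654.

\bibitem[BEH1]{BEH1} K. Butt, A. Erchenko and T. Humbert, \emph{Monotonicity of topological entropy along the Ricci flow near a hyperbolic metric}, arXiv:2511.06137.

\bibitem[BEH2]{BEH2} K. Butt, A. Erchenko and T. Humbert, \emph{Variations of the harmonic entropy and linear drift on negatively curved surfaces}, arXiv:2610.36354.

\bibitem[BEHM]{BEHM} K. Butt, A. Erchenko, T. Humbert and D. Mitsutani, \emph{Monotonicity of the Liouville entropy along the Ricci flow on surfaces}, arXiv:2504.07290.

\bibitem[Ha88]{Ha88} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem[Ha93]{Ha93} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem[Ha95]{Ha95} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

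\bibitem[HK]{HK} S. Hurder and A. Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES 72 (1990), 5--61.

\bibitem[Ka]{Ka} A. Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982), 339--365.

\bibitem[KW]{KW} G. Knieper and H. Weiss, \emph{Regularity of measure theoretic entropy for geodesic flows of negative curvature: I}, Invent. Math. 95 (1989), 579--589.

\bibitem[Ko]{Ko} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010), 4064--4097.

\bibitem[Ma]{Ma} A. Manning, \emph{The volume entropy of a surface decreases along the Ricci flow}, Ergodic Theory Dynam. Systems 24 (2004), 171--176.

\bibitem[Mo]{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[Pe]{Pe} Ya. B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977), no. 4, 55--114.

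\end{thebibliography}

\end{document}
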